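\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\title[Sharp Gaussian decay for the harmonic oscillator]{A short proof of sharp Gaussian decay for the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vemuri's conjecture, established in dimension one by Radchenko and Ramos: if $f$ and $\widehat f$ are $O(e^{-\pi\tanh(2\alpha)|x|^2})$, then the harmonic oscillator evolution of $f$ is $O(e^{-\pi\tanh(\alpha)|x|^2})$, uniformly in time. The proof consists of one application of the Phragm\'en--Lindel\"of principle and one shift of contour. It uses no Hermite expansion and works in every dimension.
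\end{abstract}

\maketitle

\section{Introduction}

Consider a function $f\in L^2(\R^d)$ which, for some $a,K>0$, satisfies
\begin{equation}\label{eq:hardy}
|f(x)|\le Ke^{-\pi a|x|^2}\quad\text{and}\quad|\widehat f(\xi)|\le Ke^{-\pi a|\xi|^2}
\end{equation}
almost everywhere. By Hardy's uncertainty principle \cite{Hardy}, $f$ vanishes if $a>1$ and is a multiple of $e^{-\pi|x|^2}$ if $a=1$.

For $a=\tanh(2\alpha)<1$ there are many such functions, and one may ask how much of their decay survives under the flow
\begin{equation}\label{eq:oscillator}
i\partial_t\Phi_f=(\Delta-4\pi^2|x|^2)\Phi_f,\qquad \Phi_f(\cdot,0)=f.
\end{equation}
Vemuri \cite{Vemuri} studied this question for $d=1$. Applying the Phragm\'en--Lindel\"of principle to the Bargmann transform of $f$, he showed that the Hermite coefficients of $f$ are $O(n^{-1/4}e^{-\alpha n})$. He deduced that $\Phi_f(x,t)=O(e^{-\pi\tau x^2})$ for every $\tau<\tanh\alpha$, and conjectured that $\tau=\tanh\alpha$ is admissible too.

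Kulikov, Oliveira and Ramos \cite{KOR} obtained the conjectured decay in all dimensions for each $t\notin\frac1{16}+\frac18\Z$, starting from weighted $L^2$ estimates for the free Schr\"odinger equation. Radchenko and Ramos \cite{RR} then settled the case $d=1$. They combine Vemuri's coefficient bound with a sharp estimate for sums of Hermite functions, which they derive from the Plancherel--Rotach asymptotics. Chaurasia \cite{Chaurasia} has extended both arguments to unequal decay rates for $f$ and $\widehat f$, again with exceptional times when $d\ge2$.

In this note we give a direct proof of the following statement.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\alpha>0$, and put $a=\tanh(2\alpha)$ and $\tau=\tanh\alpha$. If $f$ satisfies \eqref{eq:hardy}, then
\[
|\Phi_f(x,t)|\le K\Big(\frac{\sqrt2}{a\tau}\Big)^{d/2}e^{-\pi\tau|x|^2}
\qquad\text{for all }x\in\R^d\text{ and }t\in\R.
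\]
\end{theorem}

For $d=1$ this is the main theorem of \cite{RR}, with an explicit constant. For $d\ge2$ it appears to be new at the times excluded in \cite{KOR}. Instead of expanding $f$ in a series, we estimate $f$ itself at complex points.

\begin{theorem}\label{thm:entire}
Under the hypotheses of Theorem \ref{thm:main}, $f$ extends to an entire function on $\C^d$, and
\begin{equation}\label{eq:entire}
|f(x+iy)|\le Ka^{-d/2}e^{-\pi\tau|x|^2+\pi|y|^2/\tau}\qquad\text{for all }x,y\in\R^d.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} follows by shifting the contour in the integral formula for $\Phi_f$. The Bargmann transform, the coefficient bound and the asymptotics of Hermite functions are not needed.

Bounds of the shape \eqref{eq:entire}, with unspecified exponents, go back to Gelfand and Shilov \cite{GS}. The particular weight in \eqref{eq:entire} is familiar from work on the Hermite semigroup by de Bruijn \cite{dB} and by Janssen and van Eijndhoven \cite{JvE}. Multiplying by a complex Gaussian before applying the Phragm\'en--Lindel\"of principle is the device of \cite{Hardy} and \cite{Vemuri}. What we add is to apply it to $f$ along the curves $\zeta\mapsto pe^{\zeta}+qe^{-\zeta}$ with $p,q\in\R^d$. These reach every point of $\C^d$ and give the exact exponents in a single computation.

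The estimate for Hermite sums from \cite{RR} plays no part in our argument. Since it is of independent interest, we include a short proof of it as well. Let $h_n(x)=(2^nn!\sqrt\pi)^{-1/2}H_n(x)e^{-x^2/2}$, where $H_n$ is the $n$-th Hermite polynomial.

\begin{theorem}[Radchenko--Ramos]\label{thm:sums}
Let $\kappa,y>0$ and $\beta\in\R$. Then, for all $x\in\R$,
\[
\sum_{n\ge1}\frac{|h_n(x)|^\kappa}{n^\beta}e^{-\kappa ny}\asymp_{\kappa,\beta,y}(1+|x|)^{1-\frac\kappa2-2\beta}e^{-\kappa x^2\tanh(y)/2}.
\]
\end{theorem}

The exponent $1-\frac\kappa2-2\beta$ is the one with which the result is quoted in \cite{Chaurasia}. The May 2023 preprint of \cite{RR} has $\frac12-2\beta$, which agrees with it only for $\kappa=1$, the case applied there. Our proof is the standard saddle point bound for the coefficients of a generating function, here Mehler's.

\subsection*{Notation}
We put $\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}\,dx$ and $z\cdot w=\sum_jz_jw_j$, without conjugation, for $z,w\in\C^d$. Functions are identified with their continuous representatives. We write $A\ll B$ or $B\gg A$ for $A=O(B)$, and $A\asymp B$ for $A\ll B\ll A$.

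\section{Proofs of Theorems \ref{thm:main}, \ref{thm:entire} and \ref{thm:sums}}

\subsection{Proof of Theorem \ref{thm:entire}}

Put $M=Ka^{-d/2}\ge K$. The inversion formula $f(z)=\int\widehat f(\xi)e^{2\pi iz\cdot\xi}\,d\xi$ extends $f$ to an entire function, with
\begin{equation}\label{eq:growth}
|f(x+iy)|\le K\int_{\R^d}e^{-\pi a|\xi|^2-2\pi y\cdot\xi}\,d\xi=Me^{\pi|y|^2/a}.
\end{equation}
Define $\phi\in(0,\frac\pi2)$ by $\tan\frac\phi2=\tau$, so that $\sin\phi=2\tau/(1+\tau^2)=a$. Given $x,y\in\R^d$, choose $p,q\in\R^d$ with
\[
x=(p+q)\cos\tfrac\phi2,\qquad y=(p-q)\sin\tfrac\phi2,
\]
and consider, on the strip $0\le\Im\zeta\le\phi$, the holomorphic function
\[
G(\zeta)=f(pe^{\zeta}+qe^{-\zeta})\exp\Big(\pi i\big(|p|^2e^{2\zeta-i\phi}-|q|^2e^{i\phi-2\zeta}\big)\Big).
\]
Write $\zeta=r+i\theta$, $u=e^rp$ and $v=e^{-r}q$. Then $u\cdot v=p\cdot q$, and
\begin{equation}\label{eq:modulus}
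|G(\zeta)|=\big|f\big((u+v)\cos\theta+i(u-v)\sin\theta\big)\big|\,e^{\pi(|u|^2+|v|^2)\sin(\phi-2\theta)}.
\end{equation}
Using \eqref{eq:hardy} on the lower edge of the strip and \eqref{eq:growth} on the upper edge, we get
\begin{align*}
|G(r)|&\le Me^{\pi a(|u|^2+|v|^2-|u+v|^2)}=Me^{-2\pi a\,p\cdot q},\\
|G(r+i\phi)|&\le Me^{\pi a(|u-v|^2-|u|^2-|v|^2)}=Me^{-2\pi a\,p\cdot q}.
\end{align*}
Inside the strip, \eqref{eq:growth} and \eqref{eq:modulus} give $|G(\zeta)|\le M\exp(Ce^{2|r|})$ with $C=C(a,p,q)$. Since $2<\pi/\phi$, the Phragm\'en--Lindel\"of principle \cite[Theorem~12.9]{Rudin} shows that $|G|\le Me^{-2\pi a\,p\cdot q}$ throughout the strip. (Explicitly: fix $2<\gamma<\pi/\phi$, apply the maximum principle to $G(\zeta)\exp(-\eps\cosh(\gamma(\zeta-i\phi/2)))$, which tends to $0$ as $|r|\to\infty$, and let $\eps\downarrow0$.)

Finally, $G(i\phi/2)$ has modulus $|f(x+iy)|$ by \eqref{eq:modulus}, while
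\[
2a\,p\cdot q=\sin\tfrac\phi2\cos\tfrac\phi2\,\big(|p+q|^2-|p-q|^2\big)=\tau|x|^2-|y|^2/\tau.
\]
This proves \eqref{eq:entire}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $s=\sin4\pi t$ and $c=\cos4\pi t$. We use Mehler's classical formula for the unitary group that solves \eqref{eq:oscillator}: if $f\in L^1\cap L^2$ and $s\ne0$, then
\begin{equation}\label{eq:propagator}
\Phi_f(x,t)=\frac{\omega_t\,e^{-\pi ic|x|^2/s}}{|s|^{d/2}}\int_{\R^d}f(\xi)\,e^{\pi i(2x\cdot\xi-c\,\xi\cdot\xi)/s}\,d\xi,
\end{equation}
where $\omega_t$ is a constant of modulus one. (See, for instance, \cite[Section~4]{KOR} for $d=1$; the kernel on $\R^d$ is the product of the one-dimensional kernels.)

In particular $\Phi_f(\cdot,-\frac18)=\omega_{-1/8}\widehat f$, so the group law gives $|\Phi_f(x,t)|=|\Phi_{\widehat f}(x,t+\frac18)|$. Replacing $(f,t)$ by $(\widehat f,t+\frac18)$ preserves \eqref{eq:hardy} and interchanges $|s|$ and $|c|$. We may therefore assume that $|s|\ge1/\sqrt2$.

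By Theorem \ref{thm:entire}, the integrand in \eqref{eq:propagator} is entire in $\xi$ and has Gaussian decay in $\Re\xi$, uniformly for bounded $\Im\xi$. Cauchy's theorem, applied to one coordinate at a time, lets us replace $\xi$ by $\xi+i\tau sx$. By \eqref{eq:entire} and $s^2+c^2=1$, the modulus of the new integrand is at most
\[
Me^{-\pi\tau|\xi|^2+\pi\tau s^2|x|^2}\,e^{-2\pi\tau|x|^2+2\pi\tau c\,x\cdot\xi}
=Me^{-\pi\tau|x|^2}e^{-\pi\tau|\xi-cx|^2}.
\]
Integrating over $\xi\in\R^d$ gives $|\Phi_f(x,t)|\le M(\tau|s|)^{-d/2}e^{-\pi\tau|x|^2}$, and the theorem follows. \qed

\medskip
The rate $\tau$ cannot be improved, as the usual example shows (cf.\ \cite{Chaurasia}). For $A=a+i\sqrt{1-a^2}$, the function $f(x)=e^{-\pi A|x|^2}$ satisfies \eqref{eq:hardy} with $K=1$. By \eqref{eq:propagator}, $|\Phi_f(x,\frac1{16})|$ is a positive multiple of $|e^{-2\pi|x|^2/(A+i)}|=e^{-\pi\tau|x|^2}$.

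\subsection{Proof of Theorem \ref{thm:sums}}

All constants below may depend on $\kappa,\beta,y$. Mehler's generating function \cite[p.~380]{Szego} states that
\begin{equation}\label{eq:mehler}
\sum_{n\ge0}h_n(x)^2e^{-2n\zeta}=\frac{e^{-x^2\tanh\zeta}}{\sqrt{\pi(1-e^{-4\zeta})}},\qquad\Re\zeta>0.
\end{equation}
Taking $\zeta=y/2$ gives $h_n(x)^2\ll e^{ny}$. As $h_1$ and $h_2$ have no common zero, both sides of the claimed estimate are $\asymp1$ on any bounded set of $x$. By parity we may thus assume that $x$ is large and positive. Put
\[
w_n=h_n(x)^2e^{-2ny+x^2\tanh y},\qquad m=\frac{x^2}{2\cosh^2y}.
\]
We must show that $S:=\sum_{n\ge1}n^{-\beta}w_n^{\kappa/2}\asymp x^{1-\kappa/2-2\beta}$.

There is $\delta>0$ such that, for $y/2\le\eta\le2y$ and $|\theta|\le\pi/2$,
\[
\Re\tanh(\eta+i\theta)=\frac{\sinh2\eta}{\cosh2\eta+\cos2\theta}\ge\tanh\eta+\delta\theta^2.
\]
On the line $\zeta=\eta+i\theta$, the left side of \eqref{eq:mehler} is a Fourier series in $\theta$. Its coefficients therefore satisfy
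\[
h_n(x)^2e^{-2n\eta}\ll e^{-x^2\tanh\eta}\int_{-\pi/2}^{\pi/2}e^{-\delta x^2\theta^2}\,d\theta\ll x^{-1}e^{-x^2\tanh\eta}.
\]
Take $\eta=y\pm1/x$, so that $x^2\tanh\eta=x^2\tanh y\pm2m/x+O(1)$. The better of the two signs gives
\begin{equation}\label{eq:local}
w_n\ll x^{-1}e^{-2|n-m|/x}\qquad(n\ge0).
\end{equation}
Hence the terms with $m/2\le n\le2m$ contribute $O(x^{1-\kappa/2-2\beta})$ to $S$. The other terms have $|n-m|\ge(n+m)/3$, so they contribute $O(x^{|\beta|+1}e^{-\kappa m/(3x)})$, which decays faster than any power of $x$. This proves the upper bound.

For the lower bound, note that $\sigma=\sum_{n\ge0}w_n$ is a positive constant independent of $x$, by \eqref{eq:mehler}. By \eqref{eq:local}, there is a constant $R$ such that the $w_n$ with $|n-m|\le Rx$ sum to at least $\sigma/2$. There are $O(x)$ of them and each is $O(1/x)$, so $\gg x$ of them are $\gg1/x$. For large $x$ their indices satisfy $n\asymp x^2$, and thus $S\gg x^{1-\kappa/2-2\beta}$. \qed

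\end{document}
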